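\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{a}}

\begin{document}

\title{The quasi-linear Liouville equation beyond finite mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An entire solution of the $n$-Laplace Liouville equation in $\R^n$ is a standard bubble as soon as its mass in $B_R$ is $o(R^{\frac{n-1}{n}})$. For solutions defined only near infinity, the same condition forces the mass to be finite.
\end{abstract}

\maketitle

\section{Introduction}
\noindent This paper deals with the equation
\begin{equation}\label{E}
-\Delta_n U=e^U
\end{equation}
in $\R^n$, $n\geq 2$, where $\Delta_nU=\operatorname{div}\A(\nabla U)$ and $\A(\xi)=|\xi|^{n-2}\xi$. A solution in an open set $\Omega$ is a function $U\in C^1(\Omega)$ such that
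\begin{equation}\label{weak}
\int_\Omega\langle\A(\nabla U),\nabla\Phi\rangle=\int_\Omega e^U\Phi
\end{equation}
for every Lipschitz function $\Phi$ with compact support in $\Omega$. Weak solutions in $W^{1,n}_{\rm loc}$ always have this regularity \cite{Dib,Ser,Tol}.

\medskip\noindent The basic entire solutions are the bubbles
\begin{equation}\label{bubble}
U_{\lambda,p}(x)=\log\frac{c_n\lambda^n}{(1+\lambda^{\frac n{n-1}}|x-p|^{\frac n{n-1}})^n},\qquad c_n=n\Big(\frac{n^2}{n-1}\Big)^{n-1},
\end{equation}
with $\lambda>0$ and $p\in\R^n$. P. Esposito \cite{Esp} proved that they are the only ones with $\int_{\R^n}e^U<+\infty$. We show that finiteness of the mass can be replaced by a power growth condition. Write $B_R=B_R(0)$, $U_\pm=\max\{\pm U,0\}$ and
$$M(R)=\int_{B_R}e^U,\qquad K(R)=1+\max_{\overline{B_R}}U_-.$$

\begin{thm}\label{thm1}
Let $U$ be a solution of \eqref{E} in $\R^n$. Assume that either
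\begin{equation}\label{mass}
\lim_{R\to+\infty}R^{-\frac{n-1}{n}}M(R)=0
\end{equation}
or
\begin{equation}\label{lower}
\liminf_{R\to+\infty}R^{-\frac1n}K(R)=0.
\end{equation}
Then $U=U_{\lambda,p}$ for some $\lambda>0$ and $p\in\R^n$.
\end{thm}

\noindent No upper bound on $U$ is assumed. In particular, every entire solution other than a bubble satisfies $\min_{\overline{B_R}}U\leq -cR^{1/n}$ for some $c>0$ and all large $R$.

The result has a local counterpart at infinity. After a dilation and a cut-off, any solution defined outside a compact set falls under the following statement.

\begin{thm}\label{thm2}
Let $U\in C^1(\R^n)$ be a solution of \eqref{E} in $\{|x|>1\}$. If \eqref{mass} or \eqref{lower} holds, then $\int_{\R^n}e^U<+\infty$.
\end{thm}

\noindent Thus the logarithmic behavior at infinity, obtained in \cite{Esp2} for finite mass, holds under \eqref{mass} or \eqref{lower} as well. For $n=2$ both conditions are optimal in Theorem \ref{thm2}, see Section 5.

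\medskip\noindent In the plane the finite-mass classification was proved with moving planes by W. Chen and C. Li \cite{ChLi}, and complex analysis gives much more. A. Eremenko, C. Gui, Q. Li and L. Xu \cite{EGLX} classified the solutions which are bounded from above. Moreover, Nevanlinna's theory of locally univalent functions, recalled in \cite[Section 3]{EGLX}, shows that $M(R)=o(R)$ characterizes the bubbles. The interest of Theorem \ref{thm1} therefore lies in the case $n\geq3$.

In higher dimension the result of \cite{Esp} has been extended, always with finite mass, to anisotropic operators \cite{CiLi} and to singular weights \cite{CEL}. The works closest to ours replace finite mass by a lower bound on $U$. On manifolds with nonnegative Ricci curvature this was done by Sun and Wang \cite{SuWa} and by Catino, Monticelli and Roncoroni \cite{CMR}, and then by Cai \cite{Cai} under the condition $U\geq-(\frac{n^2}{n-1}+o(1))\log|x|$, which is sharp in that setting. In $\R^n$ any bound $U\geq -C\log |x|$ at infinity gives finite mass by a capacity estimate \cite{Cai}, and so leads back to \cite{Esp}. For $n\geq 3$ we know of no earlier classification allowing $M$ or $K$ to grow like a power of $R$.

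\medskip\noindent Unlike for the critical $p$-Laplace equation with $p<n$ \cite{Zha}, some assumption is needed. In Section 5 we exhibit an entire solution with $M(R)\sim cR$ and $K(R)\sim c'R^{\frac1{n-1}}$. We expect that this example marks the true threshold, namely that $M(R)=o(R)$ suffices in Theorem \ref{thm1}. We do not prove this. Our result places the critical exponent for the mass in $[1-\frac1n,1]$, and its exact value remains open for $n\geq3$.

\medskip\noindent The proof in \cite{Esp} combines the asymptotics of $U$ at infinity with the isoperimetric inequality and the Pohozaev identity. No such asymptotics are available a priori when the mass may be infinite, and our argument is independent of \cite{Esp}. In Section 2 we show that \eqref{mass} implies \eqref{lower}, and that \eqref{lower} provides large spheres on which $|\nabla U|^n+e^U$ has small integral. In Section 3, given a hyperplane $\{y=0\}$, we consider
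$$\phi(y,z)=\min_{|s|\leq y}U(s,z),\qquad y\geq0.$$
This is a supersolution, monotone in $y$, and the Pohozaev field associated with translations has the same flux through the hyperplane for $\phi$ and for $U$. Hence the failure of $\phi$ to be a solution is controlled by the energy of $U$ on any one large sphere. This gives a reflection law for $\nabla U$, and then radial symmetry. Theorem \ref{thm2} is proved in Section 4.

The reflection law is a form of the local symmetry of F. Brock \cite{Bro}. Our argument was suggested by his continuous Steiner symmetrization, in the constant-speed version of \cite{CHVY}, and by the Alexandrov function of \cite{KKS}. Brock's method has been adapted to functions tending to $-\infty$ in \cite{DER} and to isolated singularities in \cite{Yan}. No result from these papers is used below.

\section{Some estimates}
\noindent In Sections 2--4, $U\in C^1(\R^n)$ is a solution of \eqref{E} in $\Omega$, where either $\Omega=\R^n$ or $\Omega=\{|x|>1\}$. Unless otherwise stated, $C$ denotes constants depending only on $n$. We use the inequality
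\begin{equation}\label{mono}
\langle\A(\xi)-\A(\xi'),\xi-\xi'\rangle\geq 2^{2-n}|\xi-\xi'|^n.
\end{equation}
For $n$-harmonic functions $H$ we use the comparison principle, the Harnack inequality and the bound
\begin{equation}\label{sup}
H(x)\leq C\Big(s^{-n}\int_{B_s(x)}H_+^n\Big)^{\frac1n},
\end{equation}
see \cite{HKM,Ser}. We start with a logarithmic Caccioppoli estimate.

\begin{lm}\label{cacc}
Let $\eta\geq0$ be Lipschitz with compact support in $\Omega$, and let $c\in\R$ be such that $V=U+c>0$ on $\operatorname{supp}\eta$. Then
$$\int_\Omega\eta^n\Big(\frac{|\nabla U|^n}{V^n}+\frac{e^U}{V^{n-1}}\Big)\leq C\int_\Omega|\nabla\eta|^n.$$
\end{lm}
\begin{proof}
The choice $\Phi=\eta^nV^{1-n}$ in \eqref{weak} gives
$$(n-1)\int_\Omega\eta^n\frac{|\nabla U|^n}{V^n}+\int_\Omega\eta^n\frac{e^U}{V^{n-1}}\leq n\int_\Omega\Big(\eta\frac{|\nabla U|}{V}\Big)^{n-1}|\nabla\eta|,$$
and we conclude by Young's inequality.
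\end{proof}

\noindent Next we pass from the mass to a pointwise bound. As in \cite[Section 2]{Esp}, we compare $U$ with its $n$-harmonic replacement.

\begin{pro}\label{masslower}
If \eqref{mass} holds, then $K(R)=o(R^{\frac1n})$. In particular \eqref{lower} holds.
\end{pro}
\begin{proof}
Fix $\delta\in(0,\frac1{16})$, to be chosen later, and let $R>\frac1\delta$. In $A=\{\delta R<|x|<4R\}$ let $H$ be the $n$-harmonic function with $U-H\in W^{1,n}_0(A)$. By comparison $H\leq U$. Since $U_+^n\leq n!\,e^U$, \eqref{sup} and \eqref{mass} give
$$H\leq C\,\frac{M(4R)^{\frac1n}}{\delta R}<1\qquad\hbox{in }\{2\delta R\leq|x|\leq2R\}$$
for $R$ large. Hence $G=1-H$ is positive and $n$-harmonic in this annulus.

Let $\tau$ be the minimum of $U-H$ on $\{4\delta R\leq|x|\leq8\delta R\}$, attained at $x_1$. Test the equations of $U$ and $H$ with $T=\min\{U-H,\tau\}\in W^{1,n}_0(A)$. By \eqref{mono} and the Poincar\'e inequality we get
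$$(\delta R)^n\tau^n\leq C\int_AT^n\leq CR^n\int_A|\nabla T|^n\leq CR^n\tau M(4R).$$
Therefore
\begin{equation}\label{Gx1}
G(x_1)=1-U(x_1)+\tau\leq K(8\delta R)+C\big(\delta^{-n}M(4R)\big)^{\frac1{n-1}}.
\end{equation}
Comparison in $\{2\delta R<|x|<R\}$ with a multiple of $\log\frac{|x|}{2\delta R}$ gives
$$G(x_1)\geq\frac{\log2}{\log\frac1{2\delta}}\,\min_{\partial B_R}G.$$
By the Harnack inequality in $\{\frac R2<|x|<2R\}$ it follows that
$$\max_{\partial B_R}U_-\leq\max_{\partial B_R}G\leq C\min_{\partial B_R}G\leq C_0|\log\delta|\,G(x_1),$$
where $C_0$ depends only on $n$. The minimum principle in $\{1<|x|<R\}$ gives $K(R)\leq K(1)+\max_{\partial B_R}U_-$.

Choose $\delta$ so that $C_0|\log\delta|(8\delta)^{1/n}\leq\frac12$. By \eqref{Gx1} and \eqref{mass}, the function $k(R)=R^{-1/n}K(R)$ satisfies
$$k(R)\leq\tfrac12k(8\delta R)+o(1)\qquad\hbox{as }R\to+\infty.$$
Since $k$ is locally bounded, iteration shows that it is bounded on $[1,+\infty)$. Then $\limsup k\leq\frac12\limsup k$, so that $k\to0$.
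\end{proof}

\noindent The next estimate is the only point where \eqref{lower} is used.

\begin{pro}\label{spheres}
Assume \eqref{lower}. For every $x_0\in\R^n$ there is a sequence $r_k\to+\infty$ such that
\begin{equation}\label{S}
\int_{\partial B_{r_k}(x_0)}\big(|\nabla U|^n+e^U\big)d\sigma\to0,\qquad \max_{\partial B_{r_k}(x_0)}U\to-\infty.
\end{equation}
\end{pro}
\begin{proof}
Let $R\to+\infty$ along a sequence for which $K:=K(5R)$ satisfies $K^n=o(R)$. For $R$ large the annulus $\{\frac R2\leq|x-x_0|\leq4R\}$ lies in $\Omega\cap B_{5R}$, and $V=U+K\geq1$ there. Apply Lemma \ref{cacc} with a cut-off supported in this annulus, equal to $1$ for $R\leq|x-x_0|\leq2R$, and with $|\nabla\eta|\leq\frac2R$. We find $r\in(R,2R)$ such that the sphere $S=\partial B_r(x_0)$ satisfies
\begin{equation}\label{good}
\int_S\Big(|\nabla\log V|^n+\frac{e^U}{V^{n-1}}\Big)d\sigma\leq\frac CR.
\end{equation}
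Since $S$ has dimension $n-1<n$, Morrey's inequality gives
$$\operatorname*{osc}_S\log V\leq C\Big(r\int_S|\nabla\log V|^nd\sigma\Big)^{\frac1n}\leq C.$$

By \eqref{good} there is a point of $S$ where $e^U\leq CR^{-n}V^{n-1}$. If $U\geq0$ at this point, then $V\leq K(1+U)$ and so $e^U(1+U)^{1-n}\leq CK^{n-1}R^{-n}$. This is impossible for $R$ large. Hence $\min_SV\leq K$, and the oscillation bound yields $V\leq CK$ on $S$. Going back to \eqref{good}, we obtain
$$\epsilon:=\int_S\big(|\nabla U|^n+e^U\big)d\sigma\leq\frac{CK^n}{R}\to0.$$

Finally, consider the geodesic disc of radius $1$ in $S$ centered at a maximum point of $U|_S$. By Morrey's inequality again, $U\geq\max_SU-C\epsilon^{1/n}$ on this disc. Thus $\max_Se^U\leq C\epsilon$ for $R$ large.
\end{proof}

\section{A reflection argument}
\noindent In this section we assume \eqref{lower}. If $\Omega\neq\R^n$, we use Proposition \ref{spheres} to fix $R_0>2$ with
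\begin{equation}\label{R0}
\max_{\partial B_{R_0}}U<\min_{\overline{B_2}}U.
\end{equation}
Given $x^-\neq x^+$, let $e=\frac{x^+-x^-}{|x^+-x^-|}$. We call $(x^-,x^+)$ a \emph{chord} if
$$U(x^-)=U(x^+)<U\ \hbox{ on the open segment joining them},\qquad\partial_eU(x^-)>0>\partial_eU(x^+).$$
A chord is \emph{admissible} if $\Omega=\R^n$, or if $\langle x^-,e\rangle>R_0$.

Chords are easy to find. Suppose that $g(s)=U(x+se)$, $|e|=1$, satisfies
\begin{equation}\label{bump}
g(s_1)>\max\{g(s_0),g(s_2)\}\qquad\hbox{for some }s_0<s_1<s_2.
\end{equation}
By Sard's theorem for $C^1$ functions of one variable, $g$ has a regular value $t$ strictly between the two sides of \eqref{bump}. The component of $\{g>t\}$ containing $s_1$ lies in $(s_0,s_2)$, and its endpoints give a chord with direction $e$.

Our main step is the following reflection law.

\begin{pro}\label{chord}
Every admissible chord satisfies
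\begin{equation}\label{law}
\nabla U(x^+)=\nabla U(x^-)-2\langle\nabla U(x^-),e\rangle e.
\end{equation}
\end{pro}

\noindent Fix an admissible chord and let $x_0$ be its midpoint. Denote by $(y,z)$ the point $x_0+ye+z$, with $y\in\R$ and $z\perp e$, so that $x^\pm=(\pm\ell,0)$ for some $\ell>0$. The half-space $D=\{y>0\}$ is contained in $\Omega$. When $\Omega\neq\R^n$, $\overline D$ does not meet $\overline{B_{R_0}}$.

A locally Lipschitz function $v$ is a supersolution if $\nu=-\Delta_nv-e^v$ is a nonnegative distribution, hence a Radon measure. We set $v_h(y,z)=v(y-h,z)$ and
$$J[v]=\partial_yv\,\A(\nabla v)+\Big(e^v-\frac{|\nabla v|^n}{n}\Big)e.$$
The following is a one-sided Pohozaev identity.

\begin{lm}\label{flux}
Let $v$ be a supersolution in $D$, and let $\zeta\geq0$ be Lipschitz with compact support in $D$. Then
$$\limsup_{h\to0^+}\int_D\zeta\,\frac{v_h-v}{h}\,d\nu\leq-\int_D\langle J[v],\nabla\zeta\rangle.$$
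If $\nu=0$, then $\int_D\langle J[v],\nabla\zeta\rangle=0$.
\end{lm}
\begin{proof}
By convexity $\langle\A(\nabla v),\nabla v_h-\nabla v\rangle\leq\frac1n(|\nabla v_h|^n-|\nabla v|^n)$. Test with $\zeta(v_h-v)$ and change variables in the term containing $|\nabla v_h|^n$. For $|h|$ small this gives
$$\int_D\zeta(v_h-v)\,d\nu\leq\int_D(\zeta_{-h}-\zeta)\frac{|\nabla v|^n}{n}+\int_D(v_h-v)\big(\langle\A(\nabla v),\nabla\zeta\rangle-\zeta e^v\big).$$
By dominated convergence, as $h\to0$ the right-hand side divided by $h$ tends to
$$\int_D\Big(\partial_y\zeta\,\frac{|\nabla v|^n}{n}-\partial_yv\,\langle\A(\nabla v),\nabla\zeta\rangle+\zeta\,\partial_y(e^v)\Big)=-\int_D\langle J[v],\nabla\zeta\rangle.$$
Taking $h>0$ proves the first assertion. When $\nu=0$, taking $h<0$ gives the opposite inequality.
\end{proof}

\noindent We apply the lemma to $U$ and to
$$\phi(y,z)=\min_{|s|\leq y}U(s,z)=\min_{|\theta|\leq1}U(\theta y,z).$$
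The function $\phi$ is locally Lipschitz in $\overline D$ and nonincreasing in $y$. It satisfies $\phi\leq\min\{U,\tilde U\}$, where $\tilde U(y,z)=U(-y,z)$.

Suppose that $\phi$ is differentiable at $(y,z)\in D$, and let $s\in[-y,y]$ realize the minimum. Then $\phi$ is touched from above at $(y,z)$ by $U$ if $s=y$, by $\tilde U$ if $s=-y$, and by $(y',z')\mapsto U(s,z')$ if $|s|<y$. In the last case $\partial_yU(s,z)=0$. So in all cases
\begin{equation}\label{grad}
\phi(y,z)=U(s,z),\qquad\partial_y\phi(y,z)=-|\partial_yU(s,z)|,\qquad\nabla_z\phi(y,z)=\nabla_zU(s,z).
\end{equation}

\begin{lm}\label{super}
The function $\phi$ is a supersolution in $D$.
\end{lm}
\begin{proof}
We first recall why the minimum of two supersolutions $v_1,v_2$ is a supersolution. Given a test function $\zeta\geq0$, let $\beta=\min\{1,\frac{(v_2-v_1)_+}{\epsilon}\}$. Test $v_1$ with $\zeta\beta$ and $v_2$ with $\zeta(1-\beta)$. Since $\langle\A(\nabla v_1)-\A(\nabla v_2),\nabla\beta\rangle\leq0$ by \eqref{mono}, the sum gives
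$$\int\langle\beta\A(\nabla v_1)+(1-\beta)\A(\nabla v_2),\nabla\zeta\rangle\geq\int\zeta\big(\beta e^{v_1}+(1-\beta)e^{v_2}\big),$$
and we let $\epsilon\to0$.

It is enough to prove the lemma in a ball $B$ centered at a point $(y_0,z_0)\in D$, with radius $\min\{\frac12,\frac{y_0}4\}$. For $(y,z)\in B$ we have $y\leq\frac32y_0\leq2y$. Hence the numbers $\pm(y-\tau)$, $0\leq\tau\leq\frac32y_0$, fill exactly $[-y,y]$. Thus in $B$ the function $\phi$ is the minimum of the family
$$(y,z)\mapsto U(\pm(y-\tau),z),\qquad0\leq\tau\leq\tfrac32y_0,$$
which is compact in $C^1(\overline B)$. Let $\mathcal F$ consist of the members of this family that solve \eqref{E} in $B$.

We claim that $\phi=\inf\mathcal F$ in $B$. If $\Omega=\R^n$, all members belong to $\mathcal F$. Otherwise, the minimum defining $\phi$ is never attained at a point $(s,z)\in\overline{B_2}$. Indeed, the segment from such a point to $(0,z)$ crosses $\partial B_{R_0}$, where $U$ is smaller by \eqref{R0}. Since $B$ has diameter at most $1$, a member that equals $\phi$ at some point of $B$ involves only values of $U$ in $\Omega$. So it belongs to $\mathcal F$, and the claim follows.

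Take a sequence $\{u_j\}$ dense in $\mathcal F$ for the $C^1$ norm. The supersolutions $\phi_k=\min_{j\leq k}u_j$ are equi-Lipschitz and decrease to $\phi$. Let $x\in B$ be a point where $\phi$ and all $\phi_k$ are differentiable, and choose $j_k\leq k$ with $u_{j_k}(x)=\phi_k(x)$. Then $\nabla\phi_k(x)=\nabla u_{j_k}(x)$. Every $C^1$ limit point of $\{u_{j_k}\}$ touches $\phi$ from above at $x$, so $\nabla\phi_k(x)\to\nabla\phi(x)$. The lemma follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{chord}]
Near $x^+$ both $\partial_yU$ and $\partial_y\tilde U$ are negative. On compact parts of the open segment, $U$ is strictly larger than $U(x^+)$. Hence, for $(y,z)$ close to $x^+$, the minimum defining $\phi$ is attained at $s=\pm y$. So there are $\kappa>0$ and $\delta\in(0,\frac\ell2)$ such that
$$\phi=\min\{U,\tilde U\},\qquad\partial_yU\leq-\kappa,\qquad\partial_y\tilde U\leq-\kappa\qquad\hbox{in }B_{2\delta}(x^+).$$
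For $0<h<\delta$ we then have $\phi_h-\phi\geq\kappa h$ in $B_\delta(x^+)$, while $\phi_h-\phi\geq0$ in $\{y>h\}$.

For $r>2\ell$ and small $\epsilon,\tau>0$ put
$$\eta(x)=\min\Big\{1,\frac{(r+\epsilon-|x-x_0|)_+}{\epsilon}\Big\},\qquad\theta_\tau(y)=\min\Big\{1,\frac{(y-\tau)_+}{\tau}\Big\}.$$
Let $\nu=-\Delta_n\phi-e^\phi$. Apply Lemma \ref{flux} to $\phi$ and to $U$ with $\zeta=\eta\theta_\tau$. We obtain
\begin{equation}\label{main}
\kappa\,\nu(B_\delta(x^+))\leq-\int_D\theta_\tau\langle J[\phi]-J[U],\nabla\eta\rangle-\frac1\tau\int_{\{\tau<y<2\tau\}}\eta\,\langle J[\phi]-J[U],e\rangle.
\end{equation}
The quantity
$$\langle J[v],e\rangle=|\nabla v|^{n-2}(\partial_yv)^2+e^v-\frac{|\nabla v|^n}{n}$$
is even in $\partial_yv$. By \eqref{grad}, for a.e.\ $(y,z)\in D$ we therefore have $\langle J[\phi](y,z),e\rangle=\langle J[U](s,z),e\rangle$ for some $|s|\leq y$. Since $J[U]$ is continuous, the last term in \eqref{main} tends to $0$ as $\tau\to0$.

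To estimate the other term, write $E=2|\nabla U|^n+e^U$, so that $|J[U]|\leq E$. Where $s=\pm y$ in \eqref{grad}, we have $|J[\phi](y,z)|\leq E(\pm y,z)$. Where $|s|<y$, we have $\partial_y\phi=0$. Since $\partial_y\eta\leq0$ in $D$, at these points
$$-\langle J[\phi],\nabla\eta\rangle=\Big(\frac{|\nabla\phi|^n}{n}-e^\phi\Big)\partial_y\eta\leq e^\phi|\nabla\eta|\leq E|\nabla\eta|.$$
As $|\nabla\eta|$ is even in $y$, \eqref{main} yields $\kappa\,\nu(B_\delta(x^+))\leq2\int_{\R^n}E|\nabla\eta|$. Letting $\epsilon\to0$ we arrive at
$$\kappa\,\nu(B_\delta(x^+))\leq4\int_{\partial B_r(x_0)}\big(|\nabla U|^n+e^U\big)d\sigma\qquad\hbox{for all }r>2\ell.$$

By Proposition \ref{spheres}, $\nu(B_\delta(x^+))=0$. So $\phi$ is a Lipschitz weak solution of \eqref{E} near $x^+$, and it is of class $C^1$ there by \cite{Dib,Tol}. Both $U$ and $\tilde U$ touch $\phi$ from above at $x^+$. Hence $\nabla U(x^+)=\nabla\tilde U(x^+)$, which is \eqref{law}.
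\end{proof}

\noindent We now deduce radial symmetry from \eqref{law}. A decreasing radial function $v(r)$ solves \eqref{E} exactly when, with $w=r^{n-1}|v'|^{n-1}$,
\begin{equation}\label{ode}
rv'=-w^{\frac1{n-1}},\qquad w'=r^{n-1}e^v.
\end{equation}
This system is analytic in $\{r>0,\,w>0\}$. Its solutions extend to all larger $r$, because $v$ decreases and $w$ increases. Moreover $w$ stays bounded. Otherwise $v\leq-(n+1)\log r$ for large $r$, and the second equation would bound $w$. Thus
\begin{equation}\label{finite}
\int^{+\infty}r^{n-1}e^v\,dr<+\infty.
\end{equation}

\begin{pro}\label{radial}
Suppose that an admissible chord exists. Then there are $p\in\R^n$ and a maximal solution $(v,w)$ of \eqref{ode} with $w>0$, defined on $(r_1,+\infty)$, $r_1\geq0$, such that
$$U(x)=v(|x-p|)\qquad\hbox{in }\Omega'=\Omega\cap\{|x-p|>r_1\}.$$
\end{pro}
\begin{proof}
Let $(x^-,x^+)$ be the chord, $t=U(x^\pm)$ and $\xi=\nabla U(x^-)$. Near $x^+$ the set $\{U=t\}$ is a connected $C^1$ hypersurface $\Sigma$. If $\Sigma$ is small enough, then $(x^-,x)$ is an admissible chord for every $x\in\Sigma$, because $U\in C^1$ and the inequalities in the definition are strict. By \eqref{law}, on $\Sigma$ we have
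\begin{equation}\label{psi}
\nabla U(x)=\xi-2\psi(x)(x-x^-)=|x-x^-|^2\nabla\psi(x),\qquad\hbox{where }\psi(x)=\frac{\langle\xi,x-x^-\rangle}{|x-x^-|^2}.
\end{equation}
Hence $\nabla\psi$ is normal to $\Sigma$, and $\psi\equiv\psi(x^+)>0$ on $\Sigma$. Write this constant as $\frac{|\xi|}{2r_0}$ and set $p=x^-+r_0\frac{\xi}{|\xi|}$. Then $\Sigma$ is an open piece of $\partial B_{r_0}(p)$, and \eqref{psi} becomes
$$\nabla U(x)=\frac{|\xi|}{r_0}(p-x)\qquad\hbox{on }\Sigma.$$

Let $(v,w)$ be the maximal solution of \eqref{ode} with $v(r_0)=t$ and $w(r_0)=(r_0|\xi|)^{n-1}$. The functions $U$ and $v(|\cdot-p|)$ have the same Cauchy data on $\Sigma$. Where $\nabla U\neq0$, equation \eqref{E} is elliptic and analytic, so $U$ is real analytic there \cite{Mor}. Near $x^+$ the equation can be solved for the second radial derivative. Hence the Cauchy data determine all derivatives on $\Sigma$, and the two functions agree near $x^+$.

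The set of points of $\Omega'$ near which they agree is thus open and nonempty. At a limit point of this set in $\Omega'$ we have $|\nabla U|=|v'|>0$. So $U$ is analytic near that point too, and the set is closed in $\Omega'$. Finally $\Omega'$ is connected, being the complement of at most two closed balls, one of which may be a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition \ref{masslower} we may assume \eqref{lower}. By \eqref{S}, along any line $U$ is unbounded from below in both directions. So \eqref{bump} occurs and Proposition \ref{radial} applies. Testing \eqref{weak} with radial cut-offs gives
$$|\partial B_1|\,w(r)=\int_{B_r(p)}e^U\qquad\hbox{for }r>r_1.$$
If $r_1>0$, then $v$ would have a finite limit and $w$ a positive limit at $r_1$, against maximality. Hence $r_1=0$, and $U$ is radial about $p$.

It remains to integrate the equation. Set $q=-rv'>0$, $Z=r^ne^v$ and $q_\infty=\frac{n^2}{n-1}$. By \eqref{ode}, $r(q^{n-1})'=Z$ and $rZ'=(n-q)Z$. Since $q,Z\to0$ as $r\to0$, it follows that
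$$Z=nq^{n-1}\Big(1-\frac q{q_\infty}\Big),\qquad rq'=\frac n{n-1}\,q\Big(1-\frac q{q_\infty}\Big).$$
In particular $0<q<q_\infty$, and so
$$q=q_\infty\frac{(\lambda r)^{\frac n{n-1}}}{1+(\lambda r)^{\frac n{n-1}}}$$
for some $\lambda>0$. Then $e^v=r^{-n}Z$ gives \eqref{bubble}.
\end{proof}

\section{Behavior of $U$ at infinity}
\noindent When $\Omega=\{|x|>1\}$, admissible chords need not exist. Their absence, however, makes $U$ monotone at infinity in a cone of directions, and this is enough.

\begin{proof}[Proof of Theorem \ref{thm2}]
Again we may assume \eqref{lower}. If an admissible chord exists, the mass is finite by Proposition \ref{radial} and \eqref{finite}. Suppose that there is none. Then
\begin{equation}\label{cone}
\partial_eU(x)\leq0\qquad\hbox{whenever }|e|=1\hbox{ and }\langle x,e\rangle>R_0.
\end{equation}
Indeed, $g(s)=U(x+se)$ is unbounded from below on $(0,+\infty)$ by \eqref{S}. If $g'(0)>0$, then \eqref{bump} would hold with $s_0=0$ and would produce an admissible chord.

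Let $r>2R_0$, $L=e^\pi$ and $m(r)=\min_{\partial B_r}U$. Any two unit vectors are joined by a path $\omega:[0,\pi]\to\partial B_1$ with $|\omega'|\leq1$. The curve $\gamma(s)=re^s\omega(s)$ satisfies $\langle\gamma,\frac{\gamma'}{|\gamma'|}\rangle\geq\frac r{\sqrt2}>R_0$. By \eqref{cone}, $U$ is nonincreasing along $\gamma$, and therefore
\begin{equation}\label{maxmin}
\max_{\partial B_{Lr}}U\leq m(r).
\end{equation}
By \eqref{cone}, $U$ is also nonincreasing along rays outside $B_{R_0}$. Hence $m$ is nonincreasing and
$$m(L^4r)\leq U\leq m(r)\qquad\hbox{in }\{Lr\leq|x|\leq L^4r\}.$$
Put $d(r)=1+m(r)-m(L^4r)$. In this annulus $V=U-m(L^4r)+1$ lies between $1$ and $d(r)$, so Lemma \ref{cacc} gives
$$\int_{\{L^2r<|x|<L^3r\}}|\nabla U|^n\leq Cd(r)^n.$$

Now test \eqref{weak} with $\chi\eta$. Here $\chi\geq0$ is a fixed cut-off vanishing near $\overline{B_1}$ and equal to $1$ outside $B_2$. The cut-off $\eta\geq0$ equals $1$ in $B_{L^2r}$, vanishes outside $B_{L^3r}$ and has $|\nabla\eta|\leq\frac Cr$. By H\"older's inequality,
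$$M(L^2r)\leq C_U+Cd(r)^{n-1},$$
with $C_U$ independent of $r$. If the mass were infinite, then $d(r)\to+\infty$, and hence $m(r)/\log r\to-\infty$. By \eqref{maxmin} we would get $U(x)\leq-(n+1)\log|x|$ for $|x|$ large. This makes the mass finite, a contradiction.
\end{proof}

\section{Two examples}
\noindent The first example limits any further improvement of Theorem \ref{thm1}.

\begin{pro}
For every $n\geq2$ there is a solution of \eqref{E} in $\R^n$ with $M(R)\sim cR$ and $K(R)\sim c'R^{\frac1{n-1}}$, for some $c,c'>0$.
\end{pro}
\begin{proof}
We look for $U(x)=v(|x'|)$, where $x=(x',x_n)\in\R^{n-1}\times\R$. It suffices to solve
$$v(r)=-\int_0^r\big(s^{2-n}w(s)\big)^{\frac1{n-1}}ds,\qquad w(s)=\int_0^s\sigma^{n-2}e^{v(\sigma)}d\sigma.$$
For $\epsilon$ small the right-hand side defines a contraction on $\{v\in C[0,\epsilon]:-1\leq v\leq0\}$. The solution extends to $[0,+\infty)$ because $v\leq0$, and $v'(0)=0$.

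Since $w$ is positive and increasing, $v(r)\leq-c_1r^{\frac1{n-1}}$ for some $c_1>0$ and $r$ large. Hence $w$ has a finite limit $w_\infty>0$. It follows that
$$v(r)\sim-(n-1)(w_\infty r)^{\frac1{n-1}},\qquad M(R)\sim2R\int_{\R^{n-1}}e^{v(|x'|)}dx'.\qedhere$$
\end{proof}

\noindent The second example concerns Theorem \ref{thm2} for $n=2$. Identify $\R^2$ with $\mathbb C$. The function $\log\frac{2}{\cosh^2(\operatorname{Re}\zeta)}$ solves \eqref{E} in the $\zeta$-plane and is even. By conformal covariance under $\zeta=\sqrt x$,
$$U(x)=-\log\big(2|x|\cosh^2(\operatorname{Re}\sqrt x)\big)$$
is a single-valued solution in $\R^2\setminus\{0\}$. After a cut-off in $B_1$ it satisfies $M(R)\sim4\sqrt R$ and $K(R)\sim2\sqrt R$. So for $n=2$ the limits in \eqref{mass} and \eqref{lower} cannot be merely assumed finite in Theorem \ref{thm2}.

\end{document}
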